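\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}
\title{Identifiability of location-scale Gaussian mixtures on curves:\\ classification and a sharp regularity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which compact unions of curves in the location-scale half-plane give identifiable Gaussian mixtures. Nguyen and Nguyen recently found a geometric necessary and sufficient condition for supports that contain the boundary of their horizontal hull. We remove this hypothesis for supports made of finitely many tame branches $\mu=\gamma(\sigma)$. Here tame means that $\sum_p p^{-2}\log\log(3+\|\gamma\|_{C^p})<\infty$, which covers all analytic and Gevrey functions. Such a support is identifiable if and only if it does not trap a backward space-time Brownian motion and only finitely many horizontal lines meet it in three or more points. The main step is that any three tame branches carry a nonzero null measure. The $\log\log$ condition is sharp. Once the series is allowed to diverge, and in particular in $C^\infty$, a generic family of any number of branches is identifiable. Hence, even for smooth curves, identifiability has no characterization that is invariant under smooth scale-preserving deformations.

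\medskip
\noindent{\bf Keywords.} identifiability, Gaussian mixtures, heat equation, Brownian motion, pointwise observation, nodal lines, Denjoy--Carleman classes

\medskip
\noindent{\bf Subject Classification.} 62E10, 35K05, 60J45, 41A30
\end{abstract}

\tableofcontents

\section{Introduction}
We ask when a location-scale mixture of Gaussians determines its mixing measure. Let
$$
\phi(x;\mu,\sigma)=(2\pi\sigma)^{-1/2}e^{-(x-\mu)^2/(2\sigma)}
$$
be the normal density with mean $\mu$ and variance $\sigma$. For a finite signed measure $\nu$ on a compact set $S\subset\R\times(0,\infty)$, put
$$
(T\nu)(x)=\int_S\phi(x;\mu,\sigma)\,d\nu(\mu,\sigma).
$$
The set $S$ is \emph{identifiable} if $T$ is injective on the probability measures carried by $S$. Since $T$ preserves total mass, this means that the space $\mathcal N(S)=\{\nu:T\nu=0\}$ of \emph{null measures} is trivial. Compact subsets of identifiable sets are identifiable.

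\head{Motivation.}
Teicher showed that finite Gaussian mixtures are identifiable and that unrestricted ones are not \cite{T60,T63}. In fact no set with an interior point is identifiable \cite[Proposition A.1]{NN}. The natural supports for an infinite mixture are therefore curves, that is, models in which a relation ties the variance to the mean. Bruni and Koch \cite{BK} asserted that $C^1$ curves are identifiable. Nguyen and Nguyen \cite{NN} refuted this and built the general theory on which the present paper rests.

To state their criterion, let $K=\mathcal K(S)$ be the compact set obtained by replacing each horizontal section of $S$ by its convex hull. For $q=(\mu,\sigma)$ and a Brownian motion $B$, let $Y^q_t=(\mu+B_t,\sigma-t)$. A point $q\in K$ is \emph{active} if, with positive probability, $Y^q$ stays in $K$ for a positive time. The set of active points is denoted by $O(K)$. By \cite[Theorem 4.3]{NN}, the condition $S\cap O(K)=\emptyset$ is always sufficient for identifiability, and
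\begin{equation}\label{eq:NN}
\text{if }\partial K\subset S,\text{ then}\qquad S\text{ is identifiable}\iff S\cap O(K)=\emptyset.
\end{equation}

The hypothesis $\partial K\subset S$ fails for many simple curves, for example for one period of a sine graph. Without it, \cite{NN} expresses identifiability as the injectivity of another integral operator, built from exit laws. The difficult case is that of three or more \emph{branches} $\mu=\gamma_j(\sigma)$ over a common interval of scales. Three parallel segments are not identifiable \cite[Proposition 5.1]{NN}, and the authors point to the three-branch structure as the cause. Their Laplace transform construction relies on translation invariance along the segments, and it leaves general branches open.

\subsection{Our approach and main results}
Write $\|f\|_p$ for the largest of the sup norms of the derivatives of $f$ of order at most $p$. We call a smooth function on a compact interval \emph{tame} if
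\begin{equation}\label{eq:tame}
\sum_{p\ge1}\frac{\log\log(3+\|f\|_p)}{p^2}<\infty .
\end{equation}
Analytic and Gevrey functions are tame. So is every $f$ with $\|f\|_p\le C\exp\exp(p^a)$ for some $a<1$.

\head{Three tame branches always cancel.}
We prove that any three disjoint tame branches form a non-identifiable set (Theorem \ref{thm:three}). No condition is placed on their shape or relative position.

\head{A complete classification.}
Call an active point of $S$ \emph{trapped} if, after $K$ is cut off below some lower level, the process started there almost surely exits through $S$. For every support consisting of finitely many tame branches and finitely many arbitrary horizontal sections, Theorem \ref{thm:main} gives
$$
S\text{ is identifiable}\iff
\begin{cases}
S\text{ has no trapped point, and}\\
\text{only finitely many horizontal lines meet $S$ three or more times.}
\end{cases}
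$$
Nothing is assumed about $\partial K$. The theorem applies to all finite unions of analytic arcs, and for them it reduces to a finite test (Corollary \ref{cor:arcs}). For example, an analytic graph $\sigma=s(\mu)$ is identifiable exactly when $s$ takes all but finitely many values at most twice.

\head{The sharp threshold.}
One would like the classification to hold for all smooth curves. This is false, and \eqref{eq:tame} marks exactly where it stops. Let $L_p\ge\sqrt p$ be nondecreasing. The classification holds for all branches with $\|\gamma\|_p=O(\exp\exp L_p)$ if and only if $\sum L_p/p^2<\infty$ (Theorem \ref{thm:sharp}). When the series diverges, a Baire generic family of $n$ branches is identifiable, for every $n$. The same is true in $C^\infty$ (Theorem \ref{thm:generic}). In particular, an arbitrarily small smooth horizontal deformation makes three parallel segments identifiable.

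\head{Where the series comes from.}
The following heuristic guides both proofs. Suppose that a solution of the heat equation has spatial frequency $k(t)$, decreasing at the relative rate $M=-k'/k$. It can then be concentrated near one branch, with relative size $e^{-cM}$ on the others. Let $p(k)$ be the order at which the $C^p$ norms of the branches reach $k$. Branches of this regularity can absorb a ripple of size about $k^{-p(k)}$. So they can behave independently of one another as long as
$$
-k'\gtrsim k\,p(k)\log k .
$$
If \eqref{eq:tame} holds, such a frequency comes down from infinity in finite time, and the branches must interact. Otherwise it can stay arbitrarily high on the whole interval.

\subsection{Connections to other fields}
\head{Pointwise observation of the heat equation.}
Theorem \ref{thm:three} concerns the values of a Dirichlet solution along a moving interior point. For a fixed point, observability depends on Diophantine properties of its position, as Dolecki showed \cite{D}. Moving points were studied by Khapalov \cite{Kh} and by Castro and Zuazua \cite{CZ}, with the emphasis on unique continuation and approximate controllability. We need a different property, namely that the observed signals are not dense, and we need it for every tame trajectory.

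Our proof combines several classical devices. These are WKB approximate modes, a variant of Tur\'an's lemma (see \cite{Na}), and a continuous form of the frequency iteration of Lebeau and Robbiano \cite{LR}. The relevant frequency is selected by a maximum, as in the Wiman--Valiron method \cite{H}. For two branches we use Sturm's zero number \cite{A} and the determinants of Karlin and McGregor \cite{KM}. Related determinants were recently used by Zhu \cite{Z} for observation from sets of positive measure.

\head{Caloric approximation and nodal lines.}
By duality, Theorem \ref{thm:main} describes the piecewise tame sets on which every continuous function is a uniform limit of heat polynomials. Theorem \ref{thm:generic} rests on a flexibility property of nodal lines: any finite family of disjoint smooth branches can be approximated in $C^\infty$ by nodal lines of one entire solution of the heat equation (Proposition \ref{prop:beam}). For global restrictions on nodal lines, see \cite{NV}.

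\medskip
Section \ref{sec:prelim} collects preliminaries. Section \ref{sec:suff} proves the identifiability results, and Section \ref{sec:three} treats three tame branches. Section \ref{sec:class} contains the classification, its sharpness and examples. Two technical lemmas are proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Exit laws and trapped points}
Put $S_c=\{\mu:(\mu,c)\in S\}$. For any compact $K\subset\R\times(0,\infty)$, define
$$
\tau^q_K=\inf\{t>0:Y^q_t\notin K\},\qquad
E_K\lambda=\int_K\operatorname{Law}\big(Y^q_{\tau^q_K}\big)\,\lambda(dq).
$$
Thus $O(K)=\{q\in K:\PP(\tau_K^q>0)>0\}$. We use the following results of Nguyen and Nguyen.

\begin{prop}[{\cite[Proposition 2.2, Lemmas 4.2 and 4.3, Theorem 4.2]{NN}}]\label{prop:NN}
Let $S$ and $K$ be nonempty compact subsets of $\R\times(0,\infty)$.
\begin{enumerate}
\item[(i)] $S$ is identifiable if and only if the polynomial solutions of $f_\sigma=\frac12f_{\mu\mu}$ are dense in $C(S)$.
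\item[(ii)] $\PP(\tau_K^q>0)\in\{0,1\}$ for $q\in K$, and $TE_K\lambda=T\lambda$ for every finite signed measure $\lambda$ on $K$.
\item[(iii)] If $K=\mathcal K(S)$, every $\nu\in\mathcal N(S)$ equals $\lambda-E_K\lambda$ for some $\lambda$ carried by $S\cap O(K)$.
\end{enumerate}
\end{prop}

\begin{deff}
A point $q\in S$ is \emph{trapped} if there is a level $c$ such that, with $K'=\mathcal K(S)\cap\{\sigma\ge c\}$, we have $q\in O(K')$ and $E_{K'}\delta_q$ is carried by $S$.
\end{deff}

In this situation $\delta_q-E_{K'}\delta_q$ is a nonzero null measure on $S$, by (ii). So a set with a trapped point is not identifiable. If $\partial\mathcal K(S)\subset S$, the trapped points are exactly the active points of $S$.

\subsection{Tame functions and piecewise tame sets}
Call a nondecreasing sequence $A_p\ge3$ tame if $\sum p^{-2}\log\log A_p<\infty$. Sums and products of tame sequences are tame. If $A_p$ is tame and $C$ is a positive integer, then
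\begin{equation}\label{eq:stable}
(A_{Cp})^{Cp^C}\quad\text{is tame,}
\end{equation}
because its double logarithm is $\log\log A_{Cp}+O(\log 2p)$. We use \eqref{eq:tame} also for functions on a rectangle. By \eqref{eq:stable} and the formulas of Leibniz and Fa\`a di Bruno, sums, products, derivatives, primitives and compositions of tame functions are tame. So is the inverse of a tame function of one variable whose derivative has no zero.

\begin{deff}
A compact set $S$ is \emph{piecewise smooth} if there are levels $0<c_0<\dots<c_m$ with $S\subset\R\times[c_0,c_m]$ and with the following property. In each \emph{slab} $\{c_{i-1}<\sigma<c_i\}$, the set $S$ is a finite, possibly empty, union of disjoint branches $\mu=\gamma(\sigma)$, where $\gamma\in C^\infty(c_{i-1},c_i)\cap C[c_{i-1},c_i]$. The set is \emph{piecewise tame} if each $\gamma$ is also tame on compact subintervals of $(c_{i-1},c_i)$.
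\end{deff}

The sections $S_{c_i}$ are unrestricted. At the levels $c_i$, branches may meet, end, or have horizontal tangents.

\subsection{Straightening two branches}\label{sec:straight}
In the analytic arguments we write $x=\mu$ and $t=\sigma/2$, so that the heat equation is $f_t=f_{xx}$. Let $a(t)<b(t)$ be smooth on a compact interval. Put
$$
\ell=(b-a)/\pi,\qquad y=(x-a)/\ell,\qquad ds=\ell^{-2}dt .
$$
In the variables $(y,s)$ the equation reads $f_s=f_{yy}+\ell(a'+\ell'y)f_y$. Choose $\Xi(y,s)$ with $2\Xi_y=\ell(a'+\ell'y)$. Then $v=e^{\Xi}f$ satisfies
\begin{equation}\label{eq:normal}
\D v:=v_s-v_{yy}-Vv=0\quad(0\le y\le\pi),\qquad V=\Xi_s-\Xi_{yy}-\Xi_y^2 .
\end{equation}
The potential $V$ is a polynomial of degree at most two in $y$. By adding a function of $s$ to $\Xi$, we arrange that $\int_0^\pi V\,dy=0$ for every $s$. If $a$ and $b$ are tame, then so is $V$.

\section{Sufficient conditions for identifiability}\label{sec:suff}

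\subsection{Supports with at most two branches}
In this subsection $S$ is piecewise smooth with at most two branches in each slab, and $K=\mathcal K(S)$. If slab $i$ has two branches $a_i<b_i$, we call them its walls, and we denote its top and bottom by
$$
U_i=[a_i(c_i),b_i(c_i)],\qquad D_i=[a_i(c_{i-1}),b_i(c_{i-1})].
$$
For the other slabs, and for $i=0$, put $U_i=\emptyset$.

At level $c_i$, interior points of $U_i$ are active and points outside $U_i$ are not. No point $q$ of $S$ inside a slab is active. Indeed, the branch through $q$ is locally Lipschitz and bounds $K$ on one side. Hence $\PP(\tau^q_K>h)\le\PP(B_h\ge-Ch)\to\frac12$ as $h\downarrow0$, and the zero-one law applies.

\begin{deff}
We define sealed slabs recursively, from the bottom up. Slab $i\ge1$ is \emph{sealed} if it has two branches and either
\begin{itemize}
\item $D_i\subset S_{c_{i-1}}$, or
\item slab $i-1$ is sealed and $D_i\subset S_{c_{i-1}}\cup U_{i-1}$.
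\end{itemize}
The index $0$ counts as not sealed.
\end{deff}

\begin{thm}\label{thm:two}
For a piecewise smooth set $S$ with at most two branches in each slab, the following are equivalent.
\begin{enumerate}
\item[(i)] $S$ is identifiable.
\item[(ii)] $S$ has no trapped point.
\item[(iii)] Whenever slab $i$ is sealed, $S$ has no active point at level $c_i$.
\end{enumerate}
\end{thm}

For a signed measure $\rho$ on level $c_i$, let $\rho P_i$ be the distribution of the mass that reaches level $c_{i-1}$:
$$
\rho P_i(A)=\int\PP\big(\tau_K^{(x,c_i)}\ge c_i-c_{i-1},\ x+B_{c_i-c_{i-1}}\in A\big)\,\rho(dx).
$$
The next lemma shows that this mass cannot cancel on any part of the bottom. It needs no control of the derivatives of the walls at the two ends.

\begin{lem}\label{lem:KM}
Let slab $i$ have two branches, and let $\rho$ be a finite signed measure carried by active points at level $c_i$. If $\rho P_i$ vanishes on a nonempty open interval $I\subset D_i$, then $\rho=0$.
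\end{lem}

\begin{proof}
For $c_{i-1}<c<c_i$, let $u(\cdot,c)$ be the density of the mass that reaches level $c$ before exit. Wall points are not active, so exit inside the slab almost surely coincides with hitting a wall. Hence $u$ solves $-u_\sigma=\frac12u_{\mu\mu}$, is smooth up to the walls, and vanishes on them. After time reversal, Section \ref{sec:straight} turns $u$ into a solution of \eqref{eq:normal} on each compact sub-slab.

We use Angenent's theorem \cite{A}: at any time after the initial one, a bounded solution of $v_s=v_{yy}+Vv$ with bounded $V$ and zero Dirichlet data either vanishes identically or has finitely many zeros.

Suppose that $u(\cdot,c)\not\equiv0$, and let $x_1<\dots<x_n$, with $n\ge0$, be its sign changes. Choose disjoint open intervals $I_0<\dots<I_n$ in $I$. Let $h_j(x)$ be the probability that $Y^{(x,c)}$ reaches $I_j\times\{c_{i-1}\}$ without hitting a wall.

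Let $z_0<\dots<z_n$ lie strictly between the walls at level $c$. By the Karlin--McGregor formula \cite{KM}, $\det(h_j(z_l))$ is the probability that independent paths started at the $z_l$ avoid the walls and one another, and that the $l$-th path ends in $I_l$. The moving walls do not affect the proof of this formula, because exchanging two paths after they meet preserves the event that no wall is hit. The probability is positive, since Wiener measure charges every tube around a continuous path.

Now take $(z_0,\dots,z_n)=(x,x_1,\dots,x_n)$. The determinant becomes a linear combination $h(x)$ of the $h_j$ that vanishes and changes sign exactly at $x_1,\dots,x_n$. Hence $\int u(x,c)h(x)\,dx\ne0$. But the Markov property gives $\int u(x,c)h_j(x)\,dx=\rho P_i(I_j)=0$ for every $j$, a contradiction.

Thus $u\equiv0$. Since $\rho$ is carried by active points, $u(x,c)\,dx$ converges weakly to $\rho$ as $c\uparrow c_i$. Therefore $\rho=0$.
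\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
We have already seen that (i) implies (ii).

Suppose that (iii) fails, so that $q\in S$ is an active point at the top of a sealed slab $i$. Let $j\le i$ be the largest index with $D_j\subset S_{c_{j-1}}$. Then the slabs $j,\dots,i$ are sealed. The process $Y^q$ leaves $K\cap\{\sigma\ge c_{j-1}\}$ through a wall or through one of the bottoms $D_l$, $j\le l\le i$. For $l>j$, it almost surely does not exit at a point of $U_{l-1}\times\{c_{l-1}\}$. So it exits through $S$, and $q$ is trapped. Hence (ii) implies (iii).

Assume (iii), and let $\nu=\lambda-E_K\lambda\in\mathcal N(S)$ be as in Proposition \ref{prop:NN}(iii). Then $\lambda=\sum_i\lambda_i$, where $\lambda_i$ is carried by active points of $S$ at level $c_i$. Let $\eta_i$ be the distribution on level $c_i$ of the mass of $\lambda$ that starts above $c_i$ and has not exited before reaching it. This measure is absolutely continuous. Put $\rho_i=\lambda_i+\eta_i|_{U_i}$. Then $\rho_i$ is carried by active points, and $\eta_{i-1}=\rho_iP_i$ by the Markov property. The part of $E_K\lambda$ on level $c_i$ is $\eta_i|_{\R\setminus U_i}$. Since $E_K\lambda=\lambda-\nu$ is carried by $S$,
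\begin{equation}\label{eq:eta}
\eta_i\text{ is carried by }S_{c_i}\cup U_i .
\end{equation}

We show by induction that $\rho_i=0$ whenever $i$ is not sealed. This is clear if $U_i=\emptyset$. Otherwise, as the endpoints of $D_i$ lie in $S_{c_{i-1}}$, there is a nonempty open interval $I\subset D_i$ that misses $S_{c_{i-1}}$, and that also misses $U_{i-1}$ if $i-1$ is sealed. If $i-1$ is sealed, then $\eta_{i-1}$ vanishes on $I$ by \eqref{eq:eta}. If it is not, then $\rho_{i-1}=0$, so $\eta_{i-1}|_{U_{i-1}}=-\lambda_{i-1}$ is carried by $S_{c_{i-1}}$, and again $\eta_{i-1}$ vanishes on $I$. Lemma \ref{lem:KM} gives $\rho_i=0$.

If $\lambda\ne0$, take the largest $i$ with $\lambda_i\neq0$. By (iii), $i$ is not sealed. Yet $\rho_i=\lambda_i\ne0$, a contradiction. Hence $\nu=0$.
\end{proof}

\subsection{Generic smooth branches}
Let $J\subset(0,\infty)$ be a nondegenerate compact interval, and let $L=(L_p)_{p\ge0}$ be nondecreasing with $L_p\ge\sqrt p$. This lower bound is a normalization: replacing $L_p$ by $\max(L_p,\sqrt p)$ does not affect the convergence of $\sum L_p/p^2$. Put
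$$
\|f\|_L=\sup_{p\ge0}\frac{\|f\|_p}{\exp\exp L_p},
$$
and let $X_L\subset C^\infty(J)$ be the Banach space obtained as the closure of the polynomials in this norm. It contains every real-analytic function on $J$, by Runge's theorem and Cauchy's estimates.

\begin{thm}\label{thm:generic}
Let $n\ge2$. Let $X=C^\infty(J)$, or $X=X_L$ with $\sum L_p/p^2=\infty$. Then the open set $\{\gamma\in X^n:\gamma_1<\dots<\gamma_n\}$ contains a dense $G_\delta$ of families for which
$$
S_\gamma=\{(\gamma_j(\sigma),\sigma):\sigma\in J,\ 1\le j\le n\}
$$
is identifiable.
\end{thm}

We work in the variable $t=\sigma/2$, which only increases derivatives, and we keep the name $J$ for the interval. Let $\mathcal H$ consist of the functions $\Im\int e^{i\kappa x-\kappa^2t}h(\kappa)\,d\kappa$ for which the integral converges absolutely for all real $t$. Taking the Fourier transform of $T\nu$ shows that every null measure annihilates $\mathcal H$.

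\begin{prop}\label{prop:beam}
Assume that $\sum L_p/p^2=\infty$. Let $\gamma_1<\dots<\gamma_n$ and $g_1,\dots,g_n$ be real polynomials on $J$, and let $\eps>0$. Then there are a nonzero $f\in\mathcal H$ and real-analytic functions $\tilde\gamma_j$ such that
$$
\|\tilde\gamma_j-\gamma_j\|_L<\eps,\qquad f(\tilde\gamma_j(t),t)=g_j(t)\quad(t\in J,\ 1\le j\le n).
$$
\end{prop}

\begin{proof}
We place one wave packet on each branch. Let $d=\min_{i\ne j}\min_J|\gamma_i-\gamma_j|$.

\head{Step 1.} (The wave packets).
For $\ell\ge0$ let $p(\ell)=\min\{q\ge1:L_q\ge2\ell\}$. This function is nondecreasing, and $p(\ell)\le4\ell^2+1$. Since $1/p=\sum_{q\ge p}1/(q(q+1))$,
$$
\int_0^\infty\frac{d\ell}{p(\ell)}=\sum_{q\ge1}\frac{L_q}{2q(q+1)}=\infty .
$$
We regularize $1/p$ by setting
$$
w(\ell)=\frac{d^2}{32\sqrt\pi}\int_0^\infty\frac{e^{-(\ell-\ell')^2}}{p(2\ell')}\,d\ell'.
$$
Then $w$ is entire, bounded on horizontal strips and positive on $\R$, and $\int_0^\infty w=\infty$. For large real $\ell$ we have $c\ell^{-2}\le w(\ell)\le d^2/(16p(\ell))$ with some $c>0$. For the upper bound, split the integral at $\ell'=\ell/2$.

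Let $H$ be a large parameter. For $\Re\kappa>1$ define
$$
\Theta(\kappa)=H-\int_0^{\log\log\kappa}w(\ell)\,d\ell,\qquad
\Psi(\kappa,t)=\int_3^\kappa2\kappa'\Theta(\kappa')\,d\kappa'-\kappa^2t .
$$
On $[3,\infty)$ the function $\Theta$ decreases to $-\infty$. Its inverse $k(t)$ is therefore defined on $J$, and $\min_Jk\to\infty$ as $H\to\infty$. Note that $\partial_\kappa\Psi=2\kappa(\Theta(\kappa)-t)$. Put
$$
F_j^\pm(x,t)=\int_3^\infty\exp\Big(\Psi(\kappa,t)\pm i\kappa\big[x-\gamma_j(\Theta(\kappa))\big]\Big)d\kappa,
\qquad F=\frac1{2i}\sum_{j=1}^n(F_j^+-F_j^-).
$$
Because $\Theta\to-\infty$, these functions are entire and $F\in\mathcal H$.

Fix $j$ and $t_0\in J$, and write
$$
k_0=k(t_0),\quad\Lambda=\log k_0,\quad p=p(\log\Lambda),\quad U=\Lambda^3,\quad
M=\frac{-1}{k_0\Theta'(k_0)}=\frac{\Lambda}{w(\log\Lambda)} .
$$
All estimates below hold for large $H$, uniformly in $t_0$, and $o(1)$ refers to $H\to\infty$. The bounds on $w$ give
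\begin{equation}\label{eq:M}
16d^{-2}p\Lambda\le M\le\Lambda^2 .
\end{equation}

\head{Step 2.} (A packet near its own branch).
On the disc $|\kappa-k_0|\le k_0\Lambda^{-3}$ we have $\Theta''=O(k_0^{-2})$, and hence $\Theta'=-(1+o(1))/(k_0M)$. By Rouch\'e's theorem, $k(t)$ extends holomorphically to
$$
\Delta=\{|t-t_0|\le\Lambda^{-6}\},\qquad\text{with}\quad|k(t)-k_0|\le2k_0M|t-t_0| .
$$
Let $t\in\Delta$, $\kappa=k(t)+u$ and $x=\gamma_j(t)+\xi/k_0$, with complex $|u|\le2U$ and $|\xi|\le2$. Taylor's formula gives
\begin{align*}
\Psi(\kappa,t)-\Psi(k(t),t)&=k(t)\Theta'(k(t))\,u^2+O(U^3/k_0),\\
\kappa\big[x-\gamma_j(\Theta(\kappa))\big]&=\xi+o(1)+O(|u|/M).
\end{align*}
Here $k(t)\Theta'(k(t))=-(1+o(1))/M$, and this coefficient equals $-1/M$ at $t=t_0$. Set $Z(t)=\sqrt{\pi M}\,e^{\Psi(k(t),t)}$ and
$$
G_0(\xi,t)=\frac1{Z(t)}\int_{-U}^Ue^{\Psi(\kappa,t)}\sin\big(\kappa[x-\gamma_j(\Theta(\kappa))]\big)\,du .
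$$
This function is holomorphic. The substitution $u=\sqrt M\,u'$ and dominated convergence yield
\begin{equation}\label{eq:G0}
G_0(\xi,t)=\sin\xi+o(1)\qquad\text{uniformly for }|\xi|\le2,\ t\in\Delta .
\end{equation}

\head{Step 3.} (The tails and the other packets).
Let $\Delta'=\{|t-t_0|\le k_0^{-3}\}$. We claim that
\begin{equation}\label{eq:cross}
F(\gamma_j(t)+\xi/k_0,t)/Z(t)=G_0(\xi,t)+O(k_0^{-4p})\qquad(|\xi|\le2,\ t\in\Delta').
\end{equation}
For these $\xi$ and $t$ we have $|k(t)-k_0|\le1$ and $|\Im x|\le3/k_0$. Since $\frac d{dt}\Psi(k(t),t)=-k(t)^2$, we also have $|Z(t)|\sim\sqrt{\pi M}e^{\Psi_0}$, where $\Psi_0=\Psi(k_0,t_0)$.

For real $\kappa$, the integrand of any $F_l^\pm$ has modulus at most
$\exp(\Psi(\kappa,t_0)+\kappa^2k_0^{-3}+3\kappa/k_0)$.
This exponent increases on $[3,k_0-U]$. On $[k_0+U,\infty)$ its derivative is at most $-1$, because there $\Theta(\kappa)-t_0\le-U/(2k_0M)\le-\Lambda/(2k_0)$. At $k_0\pm U$ it is at most $\Psi_0-\Lambda^4+O(1)$. So the range $|\kappa-k_0|\ge U$ contributes $O(k_0e^{\Psi_0-\Lambda^4})$.

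For $\kappa=k_0+u$ with complex $|u|\le2U$, the exponent in $F_l^\pm$ equals
\begin{equation}\label{eq:exp}
\Psi_0-u^2/M\pm i\kappa\,\delta_l+O(1+|u|/M),\qquad\delta_l=\gamma_j(t_0)-\gamma_l(t_0).
\end{equation}
We now move the segment $[k_0-U,k_0+U]$. For $l=j$ we move it to $[k(t)-U,k(t)+U]$, which produces $Z(t)G_0$. For $l\neq j$ we move it to the line $\Im u=\pm\operatorname{sgn}(\delta_l)\,dM/2$. There the real part of \eqref{eq:exp} is at most
$$
\Psi_0-(\Re u)^2/M-d^2M/4+O(1+|\Re u|/M).
$$
By \eqref{eq:M}, the integral over the new segment is $O(\sqrt M\,e^{\Psi_0}k_0^{-4p})$. On all connecting segments $|\Re u|\ge U-1$ and $|\Im u|=O(M)$, so they contribute $O(Me^{\Psi_0-\Lambda^4/2})$. Since $p\Lambda=O(\Lambda^2)$, this proves \eqref{eq:cross}.

\head{Step 4.} (The perturbed branches).
Given $H$, choose $\delta>0$ so small that $|\delta g_j(t)/Z(t)|\le k_0^{-4p}$ for all $j$, all $t_0\in J$ and all $t\in\Delta'$. We apply Rouch\'e's theorem in $|\xi|<1$, using \eqref{eq:G0} and \eqref{eq:cross}. For $t\in\Delta$, the function $G_0(\cdot,t)$ has exactly one zero $\xi_0(t)$ there. For $t\in\Delta'$, the equation
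$F(\gamma_j(t)+\xi/k_0,t)=\delta g_j(t)$
has exactly one solution $\xi_1(t)$ there. Both are holomorphic in $t$, and both are $o(1)$. Since $\partial_\xi G_0=\cos\xi+o(1)$, we have $\xi_1-\xi_0=O(k_0^{-4p})$ on $\Delta'$.

Put $\tilde\gamma_j=\gamma_j+\xi_1/k_0$ near $t_0$. For real $t$ this number is real, by uniqueness. It is the only solution of $F(x,t)=\delta g_j(t)$ with $|x-\gamma_j(t)|\le1/(2k(t))$. So the local definitions agree and give a real-analytic function on $J$. Cauchy's estimates, for $\xi_0$ on $\Delta$ and for $\xi_1-\xi_0$ on $\Delta'$, give
$$
|(\tilde\gamma_j-\gamma_j)^{(q)}(t_0)|\le\frac{q!}{k_0}\big(\Lambda^{6q}+Ck_0^{3q-4p}\big)\qquad(q\ge0).
$$
Here $\Lambda^{6q}\le2^{6q}(6q)!\,k_0^{1/2}$. If $q\le p$, then $k_0^{3q-4p}\le1$. If $q>p$, then $L_q\ge2\log\Lambda$, so $k_0^{3q}\le\exp(3qe^{L_q/2})$. As $q\le L_q^2$, the right-hand side is in all cases at most $Ck_0^{-1/2}\exp\exp L_q$. Hence $\|\tilde\gamma_j-\gamma_j\|_L\to0$ as $H\to\infty$, and $f=F/\delta$ has the required properties.
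\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $g$ be an $n$-tuple of polynomials with rational coefficients, and let $m\ge1$. Let $\mathcal U(g,m)$ be the set of ordered families $\gamma\in X^n$ for which some $f\in\mathcal H$ satisfies $|f(\gamma_j(t),t)-g_j(t)|<1/m$ for all $j$ and $t$. This set is open. It is dense by Proposition \ref{prop:beam}, since polynomials are dense in $X$. For $X=C^\infty(J)$, apply the proposition with $L_p=p$.

By Baire's theorem, the intersection of these countably many sets is a dense $G_\delta$. For $\gamma$ in the intersection, $\mathcal H$ is dense in $C(S_\gamma)$, and so $\mathcal N(S_\gamma)=\{0\}$.
\end{proof}

\section{Gaussian cancellation on three tame branches}\label{sec:three}

\begin{thm}\label{thm:three}
Let $\gamma_1<\gamma_2<\gamma_3$ be tame functions on a nondegenerate compact interval $J\subset(0,\infty)$. Then $S_\gamma=\{(\gamma_j(\sigma),\sigma):\sigma\in J,\ j=1,2,3\}$ is not identifiable.
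\end{thm}

Straighten $\gamma_1$ and $\gamma_3$ as in Section \ref{sec:straight}. The middle branch becomes a tame curve $y=\theta(s)$ with values in $(0,\pi)$. Let $I$ be a nondegenerate compact subinterval of the range of $s$. A \emph{Dirichlet solution} on $I$ is a continuous function $v$ on $[0,\pi]\times I$ that vanishes at $y=0,\pi$ and, after the initial time, is smooth and satisfies $\D v=0$. Its \emph{trace} is $g_v(s)=v(\theta(s),s)$. We write $\|v(s)\|$ for the $L^2(0,\pi)$ norm, scaled so that the functions $\sin ny$ are orthonormal.

\begin{lem}\label{lem:trace}
If $S_\gamma$ is identifiable, then the traces of Dirichlet solutions are dense in $C(I)$ for every $I$.
\end{lem}

\begin{proof}
Let $g\in C(I)$ and $\eps>0$. Apply Proposition \ref{prop:NN}(i) to the part of $S_\gamma$ that corresponds to $I$. It gives a smooth solution $v$ of \eqref{eq:normal} with $|v|\le\eps$ at $y=0,\pi$ and $|v(\theta(s),s)-g(s)|\le\eps$. Subtract the solution with the same lateral data and with affine initial data. By the maximum principle, this changes the trace by $O(\eps)$.
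\end{proof}

It therefore suffices to find one interval $I$ on which the traces are not dense.

\subsection{Approximate modes}
We look for formal solutions $e^{zy+z^2s}\sum_{j\ge0}a_j(y,s)z^{-j}$ of \eqref{eq:normal}. The conditions we need are
\begin{equation}\label{eq:aj}
a_0=1,\qquad2\partial_ya_{j+1}=\D a_j,\qquad a_j(0,s)=a_j(\pi,s)=0\ \text{ for odd }j .
\end{equation}
Suppose that $j$ is even and that $\int_0^\pi\D a_j\,dy=0$, as holds for $j=0$. With a fixed base point for the integral in $s$, put
$$
a_{j+1}=\frac12\int_0^y\D a_j\,dy,\qquad
a^*=\frac12\int_0^y\D a_{j+1}\,dy,\qquad
a_{j+2}=a^*-\frac1\pi\int^s\!\!\int_0^\pi\D a^*\,dy\,ds .
$$
Since $V$ has mean zero, $\int_0^\pi\D a_{j+2}\,dy=0$. This defines real smooth functions satisfying \eqref{eq:aj}. Define $\varphi_j$ by the formal identity
$$
\sum_{j\ge0}a_jz^{-j}=\exp\Big(\sum_{j\ge1}\varphi_jz^{-j}\Big).
$$

A mode is hard to observe when the middle branch follows one of its nodal lines. The next lemma shows that, to all orders, this can happen only in two explicit situations. Its proof, which uses that $V$ is quadratic in $y$, is in Appendix \ref{app:alt}.

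\begin{lem}\label{lem:alt}
There is a subinterval $I$ on which one of the following holds.
\begin{enumerate}
\item[(A)] $\theta'$ has no zero.
\item[(B)] $\theta$ is constant, and there is an odd $r$ such that $\chi=\partial_s\varphi_r(\theta,\cdot)$ has no zero, while $\partial_s\varphi_j(\theta,\cdot)\equiv0$ for all odd $j<r$.
\item[(C)] $\theta\equiv\pi/2$, $V(\pi-y,s)=V(y,s)$, and $a_j(\pi-y,s)=(-1)^ja_j(y,s)$ for all $j$.
\item[(D)] $\theta$ and $V$ do not depend on $s$.
\end{enumerate}
\end{lem}

Fix such an interval, and translate it to $I=[0,s_1]$. Put
$$
A_p=3+\|\theta\|_{p+1}+\max_{j\le p+1}\big(\|a_j\|_1+\|a_j(\theta(\cdot),\cdot)\|_{p+1}\big),\qquad k_p=(e^pA_p)^{100}.
$$
Each step of the recursion applies $\D$ at most twice, and $\|\D f\|_q\le2^q(3+\|V\|_q)\|f\|_{q+2}$. Hence $A_p\le(3+\|V\|_{Cp}+\|\theta\|_{Cp})^{Cp^2}$, and \eqref{eq:stable} gives
\begin{equation}\label{eq:kp}
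\sum_p p^{-2}\log\log k_p<\infty .
\end{equation}
This is the only use of tameness. Note that $k_{p+1}\ge2k_p$. Note also that $k\ge k_p$ implies $p\le\log k$ and $A_p\le k^{1/100}$.

\subsection{Observation at a single frequency}
We need a lower bound of Tur\'an type for exponential sums with slowly varying amplitudes. It is proved in Appendix \ref{app:turan}.

\begin{lem}\label{lem:turan}
For each $A\ge1$ there is $C$ such that the following holds for all large $N$. Let $m\le AN$, and let $\lambda_1,\dots,\lambda_m\in\mathbb C$ satisfy $|\lambda_j|\le AN$ and
$$
\#\{j\ne i:|\lambda_j-\lambda_i|\le d\}\le Ad\qquad\text{for all $i$ and all $d>0$.}
$$
Let $\beta_j$ be holomorphic in the unit disc, with $|\beta_j(z)-\xi_j-\eta_jz|\le N^{-4}$ and $|\xi_j|^2+|\eta_j|^2=1$. Then, for all complex $c_j$,
$$
\max_{-1\le\zeta\le1}\Big|\sum_jc_je^{\lambda_j\zeta}\beta_j(\zeta/N^8)\Big|\ge e^{-CN}\max_j|c_j| .
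$$
\end{lem}

The next proposition says that a solution which decays roughly like $e^{-k^2s}$ near some time is controlled by its trace. In case (C) we consider only solutions that are symmetric about $y=\pi/2$. This loses no traces, because a solution and its symmetric part have the same trace.

\begin{prop}\label{prop:local}
In cases (A), (B) and (C) there are $R\ge14$ and $p_0$ with the following property. Let $p\ge p_0$, $k\ge k_p$ and $N=R^{-1}p\log k$. Let $[s_*-R/k,s_*+R/k]\subset(0,s_1]$, and let $v$ be a Dirichlet solution with
\begin{equation}\label{eq:hyp}
e^{k\zeta}\|v(s_*+\zeta/k)\|\le e^N\|v(s_*)\|\qquad(-R\le\zeta\le R).
\end{equation}
Then $\|v(s_*)\|\le e^{2k}\|g_v\|_\infty$.
\end{prop}

\begin{proof}
Put $r=0$ in cases (A) and (C). All constants below, including those in $O(\cdot)$, are independent of $R$, $p$, $k$, $s_*$ and $v$. We fix $R$ at the end, and then take $p_0$, and hence $k$, large in terms of $R$. In particular,
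$$
(r+1)\log k\le N\le\log^2k,\qquad k^{-p}=e^{-RN}.
$$
We may assume that $\|v(s_*)\|=1$. Throughout, $s=s_*+\zeta/k$.

\head{Step 1.} (Decomposition).
Let $\mathcal I=\{n\in\mathbb N:|n-k|\le N\}$. For $n\in\mathcal I$, put
$$
e_n(y,s)=\Im\Big(e^{iny}\sum_{j=0}^pa_j(y,s)(in)^{-j}\Big),\qquad\varrho_n=(\D-n^2)e_n .
$$
By \eqref{eq:aj}, $e_n$ vanishes at $y=0,\pi$, and $\varrho_n=2\Im(e^{iny}(in)^{-p}\partial_ya_{p+1})$. Therefore
$$
|e_n-\sin ny|\le k^{-1/2},\qquad|\varrho_n|\le k^{-p/2}.
$$
The map $(c_n)\mapsto\sum c_n(e_n-\sin ny)$ has norm $O(\sqrt{N/k})=o(1)$ from $\ell^2(\mathcal I)$ to $L^2$. So, at each time, every $F\in L^2$ has a unique decomposition
\begin{equation}\label{eq:dec}
F=\sum_{n\in\mathcal I}c_ne_n+w,\qquad w\perp\sin ny\quad(n\in\mathcal I),
\end{equation}
and $|c|+\|w\|\le C\|F\|$, where $|c|$ is the $\ell^2$ norm.

Apply this to $F=e^{k\zeta}v(s)$ to obtain $c_n(\zeta)$ and $w(\zeta)$. By \eqref{eq:hyp}, $|c|+\|w\|\le Ce^N$. Set
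$$
\lambda_n=\frac{k^2-n^2}k,\qquad h_n=c_n'-\lambda_nc_n,\qquad f=\partial_\zeta w-k^{-1}(\partial_y^2+k^2)w .
$$
The equation $\D v=0$ becomes
$$
\sum_{n\in\mathcal I}h_ne_n+f=k^{-1}\Big(Vw-\sum_{n\in\mathcal I}c_n\varrho_n\Big).
$$
Since $w$ vanishes at $y=0,\pi$, the left-hand side is again of the form \eqref{eq:dec}. Hence
\begin{equation}\label{eq:hf}
|h|+\|f\|\le\|w\|+e^{N-RN/2}\qquad(|\zeta|\le R).
\end{equation}

\head{Step 2.} (The remainder is small).
The sine coefficients of $w$ and $f$ satisfy $w_n'=\lambda_nw_n+f_n$, and $|\lambda_n|>N$ for $n\notin\mathcal I$. Integrate from $-R$ when $\lambda_n<0$ and from $R$ when $\lambda_n>0$. With $\Omega(\zeta)=e^{N-N(R-|\zeta|)/2}$, this gives
$$
\|w(\zeta)\|\le C\Omega(\zeta)+\int_{-R}^Re^{-N|\zeta-\zeta'|}\|f(\zeta')\|\,d\zeta' .
$$
Let $X=\max_{|\zeta|\le R}\|w\|/\Omega$. By \eqref{eq:hf}, $\|f\|\le(X+1)\Omega$. Also $\Omega(\zeta')\le\Omega(\zeta)e^{N|\zeta-\zeta'|/2}$. Hence $X\le C+4(X+1)/N$, so $X$ is bounded, and
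$$
\|w\|+\|f\|+|h|\le C\eps\quad(|\zeta|\le2),\qquad\text{where }\eps=e^{2N-RN/2}.
$$
In particular, $1/(CN)\le\max_n|c_n(0)|\le C$.

We also need $w$ pointwise, for $|\zeta|\le1$. By Cauchy--Schwarz, $\sum_{n<2k}|w_n|\le C\sqrt k\,\eps$. For $\tau>0$ we have $\sum_{n\ge2k}e^{2\lambda_n\tau}\le\sqrt{k/\tau}$. So Duhamel's formula from $\zeta=-2$ gives $\sum_{n\ge2k}|w_n|\le Ck^{1/4}\eps$. Thus $\sup_y|w|\le Ce^N\eps$.

Finally, $|\lambda_n|\le3N$ for $n\in\mathcal I$. Hence $c_n(\zeta)=c_n(0)e^{\lambda_n\zeta}+O(e^{3N}\eps)$ for $|\zeta|\le1$.

\head{Step 3.} (The trace as an exponential sum).
Let $\hat\theta$ and $\hat a_j$ be the Taylor polynomials of degree $p$ at $s_*$ of $\theta(s)$ and $a_j(\theta(s),s)$. Define
$$
P_n=\sum_{j\le p\text{ even}}\hat a_j(in)^{-j},\qquad iQ_n=\sum_{j\le p\text{ odd}}\hat a_j(in)^{-j},\qquad
b_n=P_n\sin n\hat\theta+Q_n\cos n\hat\theta .
$$
For real $|\zeta|\le1$, Taylor's theorem gives $|e_n(\theta(s),s)-b_n(s)|\le CA_pk^{-p}\le\eps$. By Step 2,
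\begin{equation}\label{eq:sum}
e^{k\zeta}g_v(s)=\Sigma(\zeta)+O(e^{6N-RN/2}),\qquad\Sigma(\zeta)=\sum_{n\in\mathcal I}c_n(0)e^{\lambda_n\zeta}b_n(s).
\end{equation}

\head{Step 4.} (A lower bound for the sum).
We show that
\begin{equation}\label{eq:low}
\max_{-1\le\zeta\le1}|\Sigma(\zeta)|\ge e^{-C_1N}.
\end{equation}
Let $z=\zeta/N^8$ range over the complex unit disc. Then $|s-s_*|\le k^{-9/10}$, and
$$
P_n=1+O(k^{-1/2}),\quad Q_n=O(k^{-1/2}),\quad n\hat\theta=n\theta(s_*)+\tfrac nk\theta'(s_*)\zeta+O(k^{-1/2}).
$$
These errors are $o(N^{-4})$. Consecutive numbers $\lambda_n$ differ by at least $1$.

In case (A), we have
$$
b_n=\sum_\pm\pm\frac1{2i}\,e^{\pm in\theta(s_*)}\,e^{\pm i(n/k)\theta'(s_*)\zeta}\big(1+O(k^{-1/2})\big).
$$
The exponents $\lambda_n\pm i(n/k)\theta'(s_*)$ satisfy the hypotheses of Lemma \ref{lem:turan}, with $A$ depending only on $\min_I|\theta'|$ and $\max_I|\theta'|$. This gives \eqref{eq:low}.

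In case (C), we have $e_n(\pi-y,s)=(-1)^{n+1}e_n(y,s)$. Since $v$ is symmetric and \eqref{eq:dec} is unique, $c_n=0$ for even $n$. For odd $n$ we have $b_n=\pm1+O(k^{-1/2})$. So Lemma \ref{lem:turan} applies again.

In case (B), $b_n$ may be very small at $s_*$, and we use its derivative instead. Write
$$
i(P_n\partial_sQ_n-Q_n\partial_sP_n)=\sum_{m\text{ odd}}W_m(s)(in)^{-m},\qquad
W_m=\sum_{\substack{l+j=m,\ j\text{ odd}\\ l,j\le p}}(\hat a_l\hat a_j'-\hat a_l'\hat a_j).
$$
We have $|W_m|\le CmA_p^2$ for complex $|s-s_*|\le1$. Let $\varphi^{\rm ev}$ and $\varphi^{\rm odd}$ be the parts of the formal series with coefficients $\varphi_j$ that have even and odd index. The corresponding parts of the series with coefficients $a_j$ are $e^{\varphi^{\rm ev}}\cosh\varphi^{\rm odd}$ and $e^{\varphi^{\rm ev}}\sinh\varphi^{\rm odd}$. Their Wronskian in $s$ is $e^{2\varphi^{\rm ev}}\partial_s\varphi^{\rm odd}$.

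By (B), it follows that $W_m$ vanishes to order at least $p$ at $s_*$ for $m<r$, and that $W_r(s_*)=\chi(s_*)$. For $|s-s_*|\le k^{-9/10}$, Schwarz's lemma gives $W_m=O(A_p^2k^{-9p/10})$ for $m<r$ and $W_r=\chi(s_*)+O(A_p^2k^{-9/10})$. Therefore
$$
\partial_s(Q_n/P_n)=\pm n^{-r}\chi(s_*)\big(1+O(k^{-1/2})\big).
$$
Since $b_n=P_n(\sin n\theta+(Q_n/P_n)\cos n\theta)$, we obtain
$$
b_n=\xi+\eta z+O\big(k^{-1/2}(|\xi|+|\eta|)\big),
$$
with constants $\xi=\sin n\theta+O(k^{-1/2})$ and $\eta=\pm n^{-r}\chi(s_*)N^8k^{-1}\cos n\theta$. Either $|\xi|\ge\frac12$ or $|\eta|\ge k^{-r-1}\ge e^{-N}$. Divide $b_n$ by $(|\xi|^2+|\eta|^2)^{1/2}$ and move this factor into the coefficient. Lemma \ref{lem:turan} then gives \eqref{eq:low}.

Now fix $R=2C_1+14$. By \eqref{eq:sum} and \eqref{eq:low}, $e^k\|g_v\|_\infty\ge\frac12e^{-C_1N}\ge e^{-k}$.
\end{proof}

\subsection{The traces are not dense}
\begin{proof}[Proof of Theorem \ref{thm:three}]
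In case (D), let $\Lambda_n=n^2+O(1)$ be the Dirichlet eigenvalues of $-\partial_y^2-V$. On $[s_1/2,s_1]$, every trace is a uniform limit of linear combinations of the functions $e^{-\Lambda_ns}$. We use M\"untz's theorem in the form due to Clarkson, Erd\H os and Schwartz \cite[Section 4.2]{BE}: if $0<\Lambda_1<\Lambda_2<\cdots$ and $\sum1/\Lambda_n<\infty$, then the span of the $x^{\Lambda_n}$ is not dense in $C[a,b]$ for any $0<a<b$. Put $x=e^{-s}$, and multiply by a fixed power of $x$ to make the exponents positive. This shows that the traces are not dense.

We now assume (A), (B) or (C).

\head{Step 1.} (A weight that comes down from infinite frequency).
Let $p(\kappa)=\max\{p:k_p\le\kappa\}$. By \eqref{eq:kp},
$$
\int_{k_1}^\infty\frac{d\kappa}{\kappa\,p(\kappa)\log\kappa}\le\sum_{q\ge1}\frac{\log\log k_{q+1}}{q(q+1)}<\infty .
$$
So, on a short interval $(0,s_2]\subset I$, we may define $k(s)$ and $\psi(s)\le0$ by
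$$
s=16R^3\int_{k(s)}^\infty\frac{d\kappa}{\kappa\,p(\kappa)\log\kappa},\qquad\psi(s)=-\int_s^{s_2}k(s')^2\,ds' .
$$
Then $k(s)\to\infty$ as $s\downarrow0$.

Let $s_0<s_2$ be small, and let $s_*\in(0,s_0]$. Write $k=k(s_*)$, $p=p(k)\ge p_0$ and $N=R^{-1}p\log k$. As long as $k(s)\in[k/2,2k]$, we have $p(k(s))\le2p$, and therefore $|\psi''|\le2R^{-3}k^2p\log k$ almost everywhere. Since $p\le\log k$, the function $k(s)$ needs a time of order at least $\log^{-2}k$ to leave this range. So the window $|s-s_*|\le R/k$ lies in $(0,s_2]$, and
\begin{equation}\label{eq:psi}
|\psi(s_*+\zeta/k)-\psi(s_*)-k\zeta|\le N\qquad(|\zeta|\le R).
\end{equation}
Taking $\zeta=R$ and using $\psi\le0$, we obtain $\psi(s_*)\le-2k(s_*)$.

\head{Step 2.} (Observation up to a compact term).
Let $v$ be a Dirichlet solution. The function $e^{\psi(s)}\|v(s)\|$ tends to $0$ as $s\downarrow0$, so it attains its maximum over $(0,s_2]$ at some $s_*$.

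If $s_*\le s_0$, then maximality and \eqref{eq:psi} give \eqref{eq:hyp}. By Proposition \ref{prop:local}, the maximum is then at most $e^{\psi(s_*)+2k(s_*)}\|g_v\|_\infty\le\|g_v\|_\infty$. If $s_*>s_0$, the maximum is at most $C\|v(s_0)\|$, by the energy estimate. Evaluating at $s_0/2$, we get a constant $C_0$ such that
\begin{equation}\label{eq:obs}
\|v(s_0/2)\|\le C_0\big(\|g_v\|_\infty+\|v(s_0)\|\big).
\end{equation}

\head{Step 3.} (Compactness).
By parabolic smoothing, the map $v(s_0/2)\mapsto v|_{[0,\pi]\times[s_0,s_1]}$ is compact from $L^2$ to the continuous functions. Hence $\|v(s_0)\|\le\|v(s_0/2)\|/(2C_0)$ whenever $v(s_0/2)$ lies in a suitable subspace of finite codimension. For these solutions, \eqref{eq:obs} gives $\|v(s_0/2)\|\le2C_0\|g_v\|_\infty$.

Their traces form a subspace $\mathcal G$ of finite codimension in the space of all traces. By the last inequality, the restriction map $C(I)\to C[s_0,s_1]$ is compact on $\mathcal G$, and hence on its closure. If the traces were dense, this closure would have finite codimension in $C(I)$. The restriction map would then be compact on all of $C(I)$, which is false. Lemma \ref{lem:trace} completes the proof.
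\end{proof}

\section{Classification of identifiable curved supports}\label{sec:class}

\subsection{Necessary and sufficient conditions}
\begin{thm}[Classification]\label{thm:main}
A piecewise tame set $S$ is identifiable if and only if both of the following hold.
\begin{enumerate}
\item[(a)] Only finitely many sections $S_c$ contain three or more points.
\item[(b)] $S$ has no trapped point.
\end{enumerate}
Given (a), condition (b) means that no sealed slab has an active point of $S$ on its top.
\end{thm}

\begin{proof}
If (a) fails, some slab has at least three branches. By Theorem \ref{thm:three}, $S$ then contains a non-identifiable set. If (a) holds, Theorem \ref{thm:two} applies.
\end{proof}

\begin{thm}[Sharp threshold]\label{thm:sharp}
Let $L_p\ge\sqrt p$ be nondecreasing. Consider the piecewise smooth sets whose branches satisfy $\|\gamma\|_L<\infty$ on compact subintervals. The equivalence in Theorem \ref{thm:main} holds for all these sets if and only if
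$$
\sum_{p\ge1}\frac{L_p}{p^2}<\infty .
$$
\end{thm}

\begin{proof}
If the series converges, all these sets are piecewise tame. If it diverges, Theorem \ref{thm:generic} with $n=3$ gives an identifiable set in the class that violates (a).
\end{proof}

Beyond the threshold, no other condition of the same kind can replace (a) and (b).

\begin{cor}\label{cor:nogo}
Let $S$ consist of three parallel segments over $J$. There are $C^\infty$ diffeomorphisms $\Phi$ of $\R\times J$ that preserve $\sigma$, are arbitrarily close to the identity in $C^\infty$, and have the following properties.
\begin{enumerate}
\item[(i)] $\Phi(S)$ is identifiable, although $S$ is not.
\item[(ii)] $\Phi$ maps the hull of $S$ and its active set onto those of $\Phi(S)$.
\end{enumerate}
\end{cor}

\begin{proof}
Write $S=S_\gamma$. By Theorem \ref{thm:generic}, there is $\tilde\gamma$ arbitrarily close to $\gamma$ with $S_{\tilde\gamma}$ identifiable. Let $\omega$ be a fixed bump function with small support and $\omega(0)=1$, and put
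$$
\Phi(\mu,\sigma)=\Big(\mu+\sum_j\omega(\mu-\gamma_j(\sigma))\,(\tilde\gamma_j-\gamma_j)(\sigma),\ \sigma\Big).
$$
This diffeomorphism maps $S$ onto $S_{\tilde\gamma}$. For both sets, the hull is the region between the outer branches. Its active points are those strictly between these branches and above the lowest level.
\end{proof}

\begin{rem}
Corollary \ref{cor:nogo} rules out every characterization of identifiable compact sets that is invariant under such deformations. It does not rule out criteria of an analytic nature, such as the exit operator criterion of \cite{NN}. For irregular sets with $\partial\mathcal K(S)\subset S$, the criterion \eqref{eq:NN} is not contained in Theorem \ref{thm:main}.
\end{rem}

\subsection{Analytic supports}
By an analytic arc we mean the image of a real-analytic map $[0,1]\to\R\times(0,\infty)$, possibly constant. Finite unions of analytic arcs include all polygonal curves and all compact semialgebraic sets with empty interior.

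\begin{cor}\label{cor:arcs}
A finite union $S$ of analytic arcs is piecewise tame. It is non-identifiable if and only if some slab has three or more branches, or there are a sealed slab $i$ and a point $\mu\in S_{c_i}$ with
\begin{equation}\label{eq:active}
\lim_{h\downarrow0}\frac{\mu-a_i(c_i-h)}{\sqrt h}=\lim_{h\downarrow0}\frac{b_i(c_i-h)-\mu}{\sqrt h}=+\infty .
\end{equation}
\end{cor}

\begin{proof}
Cut at the levels of the endpoints of the arcs and at the finitely many critical values of their $\sigma$-coordinates. The resulting branches are analytic and have convergent Puiseux expansions at both ends. So two branches in one slab either coincide or meet finitely often. Cutting also at the meeting levels shows that $S$ is piecewise tame.

It remains to show that $q=(\mu,c_i)$ is active exactly when \eqref{eq:active} holds. By the Puiseux expansions, each quotient in \eqref{eq:active} is either bounded above for small $h$, or exceeds $h^{-\eps}$ for small $h$ and some $\eps>0$. If one quotient is bounded above by $C$, then $\PP(\tau^q_K>h)\le\PP(B_1\le C)<1$, so $q$ is not active. Otherwise $q$ is active, because $B_h=o(h^{1/2-\eps})$ almost surely.
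\end{proof}

\begin{cor}[Graphs over the location variable]
Let $s$ be positive and real-analytic on $[a,b]$. Its graph $\{(\mu,s(\mu))\}$ is identifiable if and only if $s$ takes only finitely many values three or more times.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, it suffices to show that a graph has no trapped point. Let $q\in S\cap O(K')$, where $K'=\mathcal K(S)\cap\{\sigma\ge c\}$. The first zero of $B$ after time $\eps$ tends to $0$ almost surely as $\eps\downarrow0$. So, for small $\eps$, it precedes $\tau^q_{K'}$ with positive probability. At that time $Y^q$ lies vertically below $q$, and the vertical segment from there down to level $c$ misses $S$. By the strong Markov property, $Y^q$ then stays, with positive probability, in a tube around this segment that also misses $S$. Hence $E_{K'}\delta_q$ is not carried by $S$.
\end{proof}

For example, the graph of $\sigma=2+\sin\mu$ over $[a,b]$ is identifiable if and only if $b-a\le2\pi$.

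\appendix
\section{Proofs of two lemmas}\label{app}

\subsection{Proof of Lemma \ref{lem:alt}}\label{app:alt}
If $\theta$ is not constant, (A) holds on a subinterval. Let $\theta$ be constant. If $\partial_s\varphi_r(\theta,\cdot)\not\equiv0$ for some odd $r$, take the least such $r$. Then (B) holds on a subinterval.

We may therefore assume that, for every odd $j$, the function $\varphi_j$ is independent of $s$ at $y=\theta$. It vanishes at $y=0,\pi$, by \eqref{eq:aj}. We prove that (C) or (D) holds. In this proof, a prime denotes $\partial_y$ and a dot denotes $\partial_s$. The recursion \eqref{eq:aj} becomes
\begin{equation}\label{eq:ricc}
2\varphi_1'=-V,\qquad2\varphi_{j+1}'=\dot\varphi_j-\varphi_j''-\sum_{l=1}^{j-1}\varphi_l'\varphi_{j-l}'\quad(j\ge1).
\end{equation}

Translate $y$ so that the points $0,\theta,\pi$ become $y_1<y_2<y_3$ with sum zero. Put
$$
\Pi(y)=\prod_l(y-y_l)=y^3+\alpha y-\beta,\qquad\alpha<0,\quad\beta=y_1y_2y_3 .
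$$
For a polynomial $h$, let $\langle h\rangle$ be the second divided difference at $y_1,y_2,y_3$ of a primitive of $h$. It vanishes on constants and on derivatives of multiples of $\Pi$. For $n\ge1$, $(n+1)\langle y^n\rangle$ is the complete symmetric polynomial of degree $n-1$ in the $y_l$. Hence
$$
\langle y\rangle=\tfrac12,\quad\langle y^2\rangle=0,\quad\langle y^3\rangle=-\tfrac14\alpha,\quad\langle y^4\rangle=\tfrac15\beta,\quad\langle y^6\rangle=-\tfrac27\alpha\beta .
$$
By our assumption, $\langle\varphi_3'\rangle$ and $\langle\varphi_5'\rangle$ do not depend on $s$.

\head{Step 1.} (Orders one and three).
The function $\varphi_1$ is a polynomial of degree at most three in $y$, and its values at the $y_l$ are constant. So $\varphi_1=u(s)\Pi+q(y)$, where $q$ is a fixed polynomial of degree at most two. Let $\Pi_1=\frac14y^4+\frac12\alpha y^2-\beta y$. By \eqref{eq:ricc},
\begin{equation}\label{eq:phi3}
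2\varphi_2'=\dot u\Pi-6uy-q'',\qquad
2\varphi_3'=\tfrac12\ddot u\,\Pi_1-3\dot uy^2-(u\Pi'+q')^2+c(s)
\end{equation}
for some function $c(s)$. We have $\langle\Pi_1\rangle=-\frac9{20}\beta$, $\langle\Pi'^2\rangle=\frac95\beta$ and $\langle\Pi'q'\rangle=-\frac14\alpha q''$. Hence
\begin{equation}\label{eq:ode}
-\tfrac9{40}\beta(\ddot u+8u^2)+\tfrac12\alpha q''u\quad\text{is constant.}
\end{equation}

If $u$ is constant, then $V=-2\varphi_1'$ is independent of $s$, which is (D). Assume that $u$ is not constant.

If $\beta=0$, then $y_2=0$, which means that $\theta=\pi/2$. Moreover $q''=0$ by \eqref{eq:ode}, so $V$ is symmetric about the midpoint. The symmetry of the $a_j$ follows by induction from \eqref{eq:aj}. Indeed, $\D$ preserves parity about the midpoint, every primitive of an odd function is even, and a primitive of an even function that vanishes at both ends is odd. This is (C).

\head{Step 2.} (Order five).
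It remains to exclude the case $\beta\ne0$ with $u$ nonconstant. In that case \eqref{eq:ode} and its first integral give constants $c_0,c_1,c_2$ with
$$
\ddot u=-8u^2+c_1u+c_0,\qquad\dot u^2=-\tfrac{16}3u^3+c_1u^2+2c_0u+c_2 .
$$
The functions $u^n$ and $\dot uu^n$, $n\ge0$, are linearly independent. Indeed, a relation $P(u)=\dot uQ(u)$ gives a polynomial identity $P^2=(\text{cubic})\,Q^2$, and comparing degrees shows that $P=Q=0$.

Give $u^n$ the weight $2n$ and $\dot uu^n$ the weight $2n+3$. Their span is an algebra in which top weights add under multiplication, and $\partial_s$ raises weights by at most one. Write $\approx$ for equality up to terms of lower weight.

We have $\varphi_1\approx u\Pi$ and $\varphi_2'\approx\frac12\dot u\Pi$. The function $c(s)$ in \eqref{eq:phi3} is determined by $\varphi_3(y_1)=\varphi_3(y_3)=0$. Since $4\Pi_1+\Pi'^2-\frac23(\Pi\Pi')'$ is constant in $y$, we get
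$$
\varphi_3\approx-\tfrac13u^2\,\Pi\Pi',\qquad
2\varphi_4'\approx\dot\varphi_3-2\varphi_1'\varphi_2'\approx-\tfrac53u\dot u\,\Pi\Pi' .
$$
Thus, up to functions of $s$ alone, $\varphi_4\approx-\frac5{12}u\dot u\,\Pi^2$ and
$$
2\varphi_5'\approx\dot\varphi_4-\varphi_2'^2-2\varphi_1'\varphi_3'
\approx u^3\Big(\tfrac{50}9\Pi^2+\tfrac43\Pi^2+\tfrac23\Pi'(\Pi\Pi')'\Big).
$$
Now $\Pi'(\Pi\Pi')'=(\Pi\Pi'^2-\frac12\Pi^2\Pi'')'+3\Pi^2$, and
$$
\langle\Pi^2\rangle=\big(-\tfrac27+\tfrac25+\tfrac12-1\big)\alpha\beta=-\tfrac{27}{70}\alpha\beta .
$$
Therefore
$$
2\langle\varphi_5'\rangle\approx\tfrac{80}9\langle\Pi^2\rangle u^3=-\tfrac{24}7\alpha\beta\,u^3 .
$$
Since $\alpha\beta\ne0$, linear independence shows that $\langle\varphi_5'\rangle$ is not constant. This contradiction completes the proof.\qed

\subsection{Proof of Lemma \ref{lem:turan}}\label{app:turan}
Let $F(\zeta)$ be the sum, and let $\rho=N^8$. We may assume that $|c_m|=\max_j|c_j|=1$. Constants depend only on $A$. The counting hypothesis gives $|\lambda_i-\lambda_j|\ge1/A$ for $i\ne j$, and
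\begin{equation}\label{eq:prod}
\prod_{l<m}|\lambda_m-\lambda_l|\ge(m-1)!\,A^{1-m}.
\end{equation}

We remove the first $m-1$ terms one at a time, using second-order differential operators $\mathcal Q_1,\dots,\mathcal Q_{m-1}$. The inductive claim, for $0\le i<m$, is that
$$
\mathcal Q_i\cdots\mathcal Q_1F=\sum_{j>i}c_j\prod_{l\le i}(\lambda_j-\lambda_l)^2\,e^{\lambda_j\zeta}\beta_{j,i}(\zeta/\rho),
$$
where $\beta_{j,i}$ is holomorphic in $|z|<r_i=1-i/(2m)$ and differs there from $\xi_j+\eta_jz$ by at most $(1+i/m)N^{-4}$.

Assume the claim for $i-1$. Put $\beta=\beta_{i,i-1}$ and
$$
\mathcal Rg=\bar\xi_i(g-zg')+\bar\eta_ig' .
$$
Then $\mathcal R(\xi_i+\eta_iz)=1$. On $|z|<r_i$, Cauchy's estimates give $\mathcal R\beta=1+O(N^{-3})$ and $\beta''=O(N^{-2})$. So the operator
$$
g\mapsto g''-\frac{\beta''}{\mathcal R\beta}\,\mathcal Rg=g''+q_1g'+q_0g
$$
annihilates $\beta$, and its coefficients are holomorphic with $|q_0|,|q_1|\le1$. Define
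$$
\mathcal Q_i=(\partial_\zeta-\lambda_i)^2+\rho^{-1}q_1(\zeta/\rho)(\partial_\zeta-\lambda_i)+\rho^{-2}q_0(\zeta/\rho).
$$
With $\delta=\lambda_j-\lambda_i$, we have
$$
\mathcal Q_i\big(e^{\lambda_j\zeta}g(\zeta/\rho)\big)=e^{\lambda_j\zeta}\Big[\delta^2g+\delta\rho^{-1}(2g'+q_1g)+\rho^{-2}(g''+q_1g'+q_0g)\Big](\zeta/\rho).
$$
Take $g=\beta_{j,i-1}$. For $j=i$ the bracket vanishes. For $j>i$ it equals $\delta^2(g+O(\rho^{-1}))$, since $g$, $g'$ and $g''$ are bounded on $|z|<r_i$. The error $O(N^{-8})$ is at most $N^{-4}/m$ for large $N$, which proves the claim.

The last amplitude $g=\beta_{m,m-1}$ satisfies $\max(|g(0)|,|g'(0)|)\ge\frac12$. Hence $\max_{|\zeta|\le1}|g(\zeta/\rho)|\ge1/(2\rho)$, where $\zeta$ is now complex. On the other hand, if we shrink a disc in the $\zeta$-plane by $1/m$, each $\mathcal Q_i$ increases sup norms by a factor of at most $CN^2$. Together with \eqref{eq:prod}, this gives
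$$
\max_{|\zeta|\le2}|F|\ge\frac{e^{-AN}}{2\rho}\Big(\frac{(m-1)!}{(CN)^{m-1}}\Big)^2\ge e^{-C'N},
$$
where we used $x^n/n!\le e^x$. Finally, $|F|\le e^{CN}$ on $|\zeta|\le3$. The two-constants theorem in $\{|\zeta|<3\}\setminus[-1,1]$ now yields $\max_{[-1,1]}|F|\ge e^{-C''N}$.\qed

\end{document}
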